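\documentclass[10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rescaled SIR epidemic processes converge in all dimensions,\\ with sharp critical values in four or more dimensions}
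\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the scaling limit of the long-range SIR epidemic in every dimension. For $d\le3$, and from any finite initial measure, it is a super-Brownian motion killed by its own local time. This proves a conjecture of Hong \cite{H}. For $d\ge4$ it is a super-Brownian motion with drift, under a condition on the initial state which we show to be necessary and sufficient. The drift corrects the value given in \cite{H}. As a consequence we obtain, for all $d\ge4$, the first correction to the critical infection rate and to the critical probability of range-$R$ bond percolation. This confirms conjectures of van der Hofstad--Sakai in $d=5,6$ and of Perkins--Zheng in $d=4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Durrett and Perkins \cite{DP} showed that long-range contact processes in $d\ge2$ rescale to super-Brownian motion, and deduced the asymptotics of their critical values. For the SIR epidemic, in which recovery is permanent, Lalley \cite{L} and Lalley--Zheng \cite{LZ} found the limit of a model with a large village at each site in $d\le3$. For the model with one individual per site, Hong \cite{H} established a super-Brownian limit in $d\ge4$ from atomless initial measures, and left $d\le3$ as a conjecture. We treat all dimensions and all initial measures by one argument, for a wider class of epidemics.

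Let $\Z^d_R=\Z^d/R$. Two sites are neighbors if $0<\|x-y\|_\infty\le1$, so each site has $V=(2\lfloor R\rfloor+1)^d-1$ neighbors. A site is susceptible, infected or recovered. Given rates $q(j,k)\ge0$ for $j\in\{0,1\}$ and $0\le k\le V$, the epidemic evolves by the following rules.

\noindent(a) At rate $q(j,k)$, an infected site $x$ contacts a set $S$ chosen uniformly among the sets of $k$ of its neighbors. We call $(x,j,S)$ an \emph{event}.\\
(b) The susceptible sites of $S$ become infected. The other contacts are suppressed and are called \emph{collisions}.\\
(c) If $j=1$, then $x$ recovers at the same instant, and stays recovered.

We let $R\to\infty$ along any sequence and, as in \cite{H}, define $N$ by
\begin{equation}\label{eN}
R^d=\begin{cases}N,&d\ge5,\\ N\log N,&d=4,\\ N^{3-d/2},&d\le3.\end{cases}
\end{equation}
Fix $\theta\in\R$. The rates may depend on $R$, and we assume throughout that
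\begin{equation}\label{eq}
\begin{gathered}
\sum_kq(1,k)=1,\qquad \sum_{j,k}k\,q(j,k)=\lambda:=1+\frac\theta N,\qquad \sup_R\sum_{j,k}(1+k)^4q(j,k)<\infty,\\
\sum_{j,k}(k-j)^2q(j,k)\to\gamma>0,\qquad \sum_{j,k}k(k-1)q(j,k)\to a.
\end{gathered}
\end{equation}
The \emph{standard epidemic}, which is the one in \cite{H}, has $q(1,0)=1$, $q(0,1)=\lambda$ and no other rates. For it $\gamma=2$ and $a=0$.

Let $w_n$ be the value at $0$ of the $n$-fold convolution of the uniform density on $[-1,1]^d$. Set
\begin{equation}\label{eb}
b_d=\sum_{n=2}^\infty\Big(1+\frac\gamma2(n-1)\Big)w_n-\frac a2w_2\quad(d\ge5),\qquad b_4=\frac{9\gamma}{8\pi^2}.
\end{equation}

{\bf Range-$R$ bond percolation.} Take $q(0,\cdot)=0$, and let $q(1,\cdot)$ be the binomial law with parameters $V$ and $p=\lambda/V$. Then $\gamma=a=1$. Started from one site, this epidemic eventually infects a set distributed as the cluster of that site when edges between neighbors are open with probability $p$. Let $p_c(R)$ be the critical probability. For $d>6$, van der Hofstad and Sakai \cite{HS} found the asymptotics of $Vp_c(R)-1$ by the lace expansion, and conjectured that their formula persists in $d=5,6$. Perkins and Zheng conjectured the asymptotics in $d=4$; see \cite{Hlow}. Hong \cite{Hlow} proved lower bounds in $d=4,5,6$, with the conjectured constant in $d=4$ and smaller constants in $d=5,6$. We know of no earlier matching upper bound in these dimensions. In $d=2,3$ the order of $Vp_c(R)-1$ is known \cite{FP,Hup}.

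To rescale, multiply all rates by $N$ and move the epidemic to $\cL=N^{-1/2}\Z_R^d$. Let $\xi_t\subset\cL$ be the infected set, and put
\[
X^N_t=\frac1N\sum_{x\in\xi_t}\delta_x.
\]
Let $M_F$ be the finite measures on $\R^d$ with the weak topology, and let $\Omega_X=D([0,\infty),M_F)$ carry the Skorohod topology. The limits are continuous $M_F$-valued processes such that, for every $\phi\in C_b^3(\R^d)$,
\begin{equation}\label{eMP}
\begin{gathered}
M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s\Big(\frac{\Delta\phi}6+\theta\phi\Big)ds+K_t(\phi)\\
\text{is a continuous martingale with }\la M(\phi)\ra_t=\gamma\int_0^tX_s(\phi^2)\,ds.
\end{gathered}
\end{equation}
With $K_t(\phi)=b_d\int_0^tX_s(\phi)ds$, this characterizes super-Brownian motion with branching rate $\gamma$, diffusion coefficient $1/3$ and drift $\theta-b_d$ (see \cite{P}). For $d\le3$ we require instead that
\begin{equation}\label{eL}
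\int_0^tX_s\,ds\text{ has a density }L_t\in L^2(\R^d),\qquad K_t(\phi)=\frac12\int L_t(x)^2\phi(x)\,dx.
\end{equation}
Section \ref{suniq} shows that this $K_t(\phi)$ equals $\int_0^tX_s(L_s\phi)ds$, which is the form used in \cite{LPZ,H}.

For $d\ge4$ we need one condition on the initial state:
\begin{equation}\label{eH}
\sup_{x\in\R^d}X_0^N\big(B(x,N^{-\delta})\big)\to0\quad\begin{cases}\text{for }\delta=1/2,&\text{if }d\ge5,\\ \text{for every }\delta>0,&\text{if }d=4.\end{cases}\tag{H}
\end{equation}

\begin{theorem}\label{t1}
Suppose that no site is recovered at time $0$, and that $X_0^N\to X_0$ in $M_F$.

\noindent(i) Let $d\ge4$. If \eqref{eH} holds, then $X^N$ converges weakly on $\Omega_X$ to super-Brownian motion started at $X_0$, with branching rate $\gamma$, diffusion coefficient $1/3$ and drift $\theta-b_d$. If \eqref{eH} fails, then $\{X^N\}$ is not tight.

\noindent(ii) Let $d\le3$. For every $X_0\in M_F$, the problem \eqref{eMP}--\eqref{eL} has a unique solution in law, and $X^N$ converges weakly on $\Omega_X$ to it.
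\end{theorem}

Part (ii) proves Conjecture 1.2 of \cite{H}, with no support or regularity assumption on $X_0$. Uniqueness was known for compactly supported $X_0$ which, in $d=2,3$, have a continuous potential \cite[Theorem 2.2]{LPZ}. Condition \eqref{eH} holds whenever $X_0$ is atomless. It also allows atoms: it holds, for instance, if $\xi_0$ is spread evenly over a ball of radius $1/\log N$.

\begin{remark}
For the standard epidemic, \eqref{eb} gives $b_4=9/(4\pi^2)$ and $b_d=\sum_{n\ge2}nw_n$ for $d\ge5$. The constants stated in \cite{H} are $9/(2\pi^2)$ and a series which sums to $\sum_{n\ge2}(2n+1)w_n$. The discrepancy enters in Lemma 5.3 of \cite{H}, where the number of visited sites is replaced by the number of particle labels at those sites. A parent receives a new label at each birth without moving, so sites are counted more than once. We use no result of \cite{H}. As an independent check, \eqref{eb} with $\gamma=a=1$ is the constant obtained in \cite{HS} for $d>6$.
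\end{remark}

The constant $b_d$ also locates the phase transition.

\begin{theorem}\label{t2}
Let $d\ge4$. Start with one infected site and all others susceptible, and let $\cC$ be the set of sites ever infected. If $\theta<b_d$, then $\E|\cC|/N\to1/(b_d-\theta)$. If $\theta>b_d$, then $\P(|\cC|=\infty)>0$ for all large $R$.
\end{theorem}

Both of our examples are monotone in $\lambda$, and $N\sim R^4/(4\log R)$ in $d=4$. The next statement follows at once.

\begin{corollary}\label{c1}
Let $\lambda_c(R)$ be the critical infection rate of the standard epidemic. As $R\to\infty$,
\begin{align*}
Vp_c(R)-1&\sim\frac{9}{2\pi^2}\frac{\log R}{R^4},& \lambda_c(R)-1&\sim\frac9{\pi^2}\frac{\log R}{R^4}&&(d=4),\\
Vp_c(R)-1&\sim\frac1{R^d}\Big(w_2+\sum_{n\ge3}\frac{n+1}2w_n\Big),&\lambda_c(R)-1&\sim\frac1{R^d}\sum_{n\ge2}nw_n&&(d\ge5).
\end{align*}
\end{corollary}

These are the conjectured asymptotics of $p_c$ in $d=4,5,6$. We do not determine the corresponding constants in $d=2,3$.

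We now outline the proof. As in \cite{DP,H}, the difficulty lies in the collision term of the semimartingale decomposition. Let $\rho_t=\bigcup_{s\le t}\xi_s$, and identify sets with their indicator functions. Let $\cN$ be the set of neighbors of $0$ in $\cL$, and put
\[
D=V^{-1}1_{\cN},\qquad\Lambda_t=N\int_0^t\xi_s\,ds,\qquad\ell_t=D*\Lambda_t,\qquad K_t^\rho=\lambda\int_0^t\rho_s\,d\ell_s.
\]
Thus $K^\rho_t(y)$ is the compensator of the number of contacts that $y$ receives after being infected. Write $\la f,f'\ra=\sum_{y\in\cL}f(y)f'(y)$ and $K^N_t(\phi)=N^{-1}\la K_t^\rho,\phi\ra$.

\begin{proposition}\label{p1}
Suppose that $X_0^N(1)$ is bounded. The initial recovered sets may be arbitrary. For $t\ge0$ and bounded Lipschitz $\phi$, the following limits hold in probability:
\begin{align*}
K^N_t(\phi)-b_d\int_0^tX^N_s(\phi)\,ds&\to0\qquad\text{if $d\ge4$ and \eqref{eH} holds},\\
K^N_t(\phi)-\frac1{2N}\la\ell_t^2,\phi\ra&\to0\qquad\text{if }d\le3.
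\end{align*}
\end{proposition}

The proofs in \cite{DP,H} squeeze the process between branching random walks and sum over family trees. We work with the epidemic itself. For a Green function $g$ of the walk, we apply It\^o's formula to $\rho_t(g*\xi_t)+\frac12(g*\xi_t)^2$. The collision term appears in the drift, and $b_d$ comes from the quadratic variation. All higher-order interactions are controlled by one supremum norm, which we bound by an $\ell^4$ martingale estimate.

Testing against a Green function is the idea behind the Tanaka formulas for local times \cite{AL} and collision local times \cite{BEP} of superprocesses, and it was used for long-range epidemics in \cite{Hup}. Our uniqueness proof extends the Girsanov argument of \cite{LPZ}. For Theorem \ref{t2} we use a finite-time extinction criterion as in \cite{FP,Hlow}, and a block construction in the spirit of \cite{DP,LPZ,Hup}.

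\section{Proof of the main result}

Unless stated otherwise, we assume only that $|\xi_0|\le C_0N$ and that the initial recovered set $Z\subset\cL\setminus\xi_0$ is arbitrary. Fix $T>0$; all times lie in $[0,T]$. We write $\|\cdot\|_p$ for the norm of $\ell^p(\cL)$ and $D^n$ for the $n$-fold convolution of $D$. Products and powers of other functions are pointwise.

\medskip\noindent{\bf Constants.} The letters $C,c$ denote positive constants that may depend on $d,\theta,T,C_0,\phi$ and the moment bound in \eqref{eq}. They depend neither on $N$ nor on the parameter $A$ introduced below. We take $N$ large, depending on $A$.
\medskip

Put $K_t=K^\rho_t+K^Z_t$, where $K^Z_t=\lambda1_Z\ell_t$. Compensating the jumps gives
\begin{equation}\label{edec}
\xi_t=\xi_0+\lambda\ell_t-\Lambda_t-K_t+M_t,\qquad\rho_t=\xi_t+\Lambda_t+M'_t,
\end{equation}
where $M_t(y)$ and $M'_t(y)$ are martingales. The second is the compensated indicator that $y$ has recovered during $(0,t]$. With $M^N_t(\phi)=N^{-1}\la M_t,\phi\ra$ and $\cA_N\phi=N(\lambda D*\phi-\phi)$, we get
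\begin{equation}\label{edecN}
X^N_t(\phi)=X^N_0(\phi)+\int_0^tX^N_s(\cA_N\phi)\,ds-K^N_t(\phi)-N^{-1}\la K^Z_t,\phi\ra+M^N_t(\phi).
\end{equation}
By Taylor's formula, $\cA_N\phi\to\cA\phi:=\Delta\phi/6+\theta\phi$ uniformly for $\phi\in C_b^3$.

\begin{lemma}\label{lmass}
We have
\[
\E\|\xi_t\|_1\le e^{\theta t}\|\xi_0\|_1,\qquad\E\|K_T\|_1\le e^{|\theta|T}\|\xi_0\|_1,\qquad\E\sup_t\|\xi_t\|_1^2+\E\|K_T\|_1^2\le CN^2.
\]
If $|\phi|\le1$, then $d\la M^N(\phi)\ra_t\le CX^N_t(1)dt$ and $\E\sup_t|M^N_t(\phi)|^4\le C$, with $C$ independent of $\phi$, and the largest jump of $M^N(\phi)$ tends to $0$ in probability. If $\phi$ is also Lipschitz, then $\la M^N(\phi)\ra_t-\gamma\int_0^tX^N_s(\phi^2)ds\to0$ in $L^1$.
\end{lemma}

For $A\ge1$ define
\begin{equation}\label{eg}
\mu=\Big(1+\frac AN\Big)^{-1},\qquad g=\sum_{n\ge1}\mu^nD^n,\qquad\alpha=\theta+\lambda A,
\end{equation}
and let $h$ denote $g$ for $A=1$.

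\begin{lemma}\label{lH}
Let $d\ge4$. Then \eqref{eH} holds if and only if $\|h*\xi_0\|_2^2=o(N)$.
\end{lemma}

\begin{lemma}\label{lnec}
Let $d\ge4$ and $Z=\emptyset$. If $\{X^N\}$ is tight on $\Omega_X$, then \eqref{eH} holds.
\end{lemma}

\begin{lemma}\label{lloc}
Let $d\le3$. The processes $t\mapsto N^{-1}\|\ell_t\|_2^2$ are C-tight. If $X^N\to X$ almost surely in $\Omega_X$, then $\int_0^tX_sds$ has a density $L_t\in L^2$, and $N^{-1}\la\ell_t^2,\phi\ra\to\int L_t^2\phi\,dx$ in probability for bounded Lipschitz $\phi$.
\end{lemma}

\begin{lemma}\label{luniq}
Let $d\le3$ and $X_0\in M_F$. Then \eqref{eMP}--\eqref{eL} has at most one solution in law.
\end{lemma}

Lemma \ref{lmass} is routine and is proved in the appendix. Proposition \ref{p1} is proved in Sections \ref{sub}--\ref{sconst}, and the other four lemmas in Sections \ref{slem} and \ref{suniq}.

\begin{proof}[Proof of Theorem \ref{t1}]
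Here $Z=\emptyset$. By Lemma \ref{lnec} we may assume \eqref{eH} when $d\ge4$.

The process $K^N(1)$ is nondecreasing. By Proposition \ref{p1}, at each fixed time it is close to a nondecreasing process which is C-tight, by Lemma \ref{lmass} or Lemma \ref{lloc}. Hence $K^N(1)$ is C-tight. So is $K^N(\phi)$, whose increments are at most $\|\phi\|_\infty$ times those of $K^N(1)$. By Lemma \ref{lmass}, the drift and martingale terms of \eqref{edecN} are also C-tight. Thus $X^N(\phi)$ is C-tight for every $\phi\in C_b^3$.

Let $\phi_r=\phi(\cdot/r)$, where $\phi$ is smooth with $0\le\phi\le1$, vanishes on $B(0,1)$, and equals $1$ off $B(0,2)$. Then $|\cA_N\phi_r-\theta\phi_r|\le Cr^{-2}$. Dropping $K^N$ from \eqref{edecN} and using Gronwall's lemma gives
\[
\E X^N_t(\phi_r)\le C\big(X_0^N(\phi_r)+r^{-2}\big).
\]
Doob's inequality and the last part of Lemma \ref{lmass} then give $\lim_r\limsup_N\E\sup_tX^N_t(\phi_r)=0$. This compact containment and the C-tightness of the $X^N(\phi)$ imply that $X^N$ is C-tight, by Jakubowski's criterion \cite[Theorem II.4.1]{P}.

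Take a convergent subsequence and realize it so that $X^N\to X$ almost surely. Every term of \eqref{edecN} is an adapted functional of the path $X^N$. By Proposition \ref{p1} and Lemma \ref{lloc}, $M^N_t(\phi)$ converges in probability to the $M_t(\phi)$ of \eqref{eMP}, with the choice of $K$ appropriate to the dimension. This process is continuous. (For $d\le3$, note that $L_t$ is continuous in $L^1$ and bounded by $L_T\in L^2$.) The bounds in Lemma \ref{lmass} give uniform integrability, so $M_t(\phi)$ and $M_t(\phi)^2-\gamma\int_0^tX_s(\phi^2)ds$ are martingales. The law of $X$ is therefore determined, by uniqueness for super-Brownian motion or by Lemma \ref{luniq}.
\end{proof}

\section{Upper bounds for the epidemic}\label{sub}

We start with standard random walk estimates, proved in the appendix. Write $\hat f(\omega)=\sum_yf(y)e^{i\omega\cdot y}$ and $\T=[-\pi R\sqrt N,\pi R\sqrt N]^d$.

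\begin{lemma}\label{lrw}
(i) $\|D^n\|_\infty\le CR^{-d}n^{-d/2}$ for $n\ge1$, and $D\le CD^2$.

\noindent(ii) $R^dD^n(0)\to w_n$ for each $n\ge2$, and $n^{d/2}R^dD^n(0)\to(3/(2\pi))^{d/2}$ as $n,R\to\infty$ jointly.

\noindent(iii) $c(|\omega|^2\wedge N)\le N(1-\hat D(\omega))\le C|\omega|^2$ on $\T$.
\end{lemma}

From \eqref{eg} and $D\le CD^2$ we obtain
\begin{equation}\label{egf}
\begin{gathered}
\|g\|_1=N/A,\qquad D/2\le g\le h,\qquad g\le CD*g,\\
g=\mu D+\mu D*g,\qquad N(\lambda D*g-g)=\alpha g-N\lambda D.
\end{gathered}
\end{equation}
Let $P_t=e^{-Nt}\sum_{n\ge0}(N\lambda t)^nD^n/n!$, a nonnegative kernel of mass $e^{\theta t}$, and set
\[
\eta(t)=N\|P_t*g\|_2^2.
\]

\begin{lemma}\label{lg}
In all dimensions, $N\|g\|_2^2\le C$ and $N\|g\|_\infty\le C(N/V)^{1/2}\le C$.

\noindent(i) If $d\le3$, then $\eta(t)\le CA^{d/2-2}$ for $t\ge0$, and $\int_0^T\eta(t)dt\le CA^{d/4-2}$.

\noindent(ii) If $d\ge4$ and $A$ is fixed, then $\eta(t)\to0$ for $t>0$, $\int_0^T\eta(t)dt\to0$, and $N\sum_y|y|g(y)^2\to0$.
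\end{lemma}

\begin{proof}
We have
\[
\|g\|_2^2=\sum_n(n-1)\mu^nD^n(0)\le CR^{-d}\sum_nn^{1-d/2}e^{-An/(2N)}.
\]
By \eqref{eN} this is at most $C/N$, and at most $CA^{d/2-2}/N$ when $d\le3$. Next, $\|g\|_\infty\le C\|D\|_2\|g\|_2$ by \eqref{egf}, and $\|D\|_2^2=1/V\le1/N$.

Clearly $\eta(t)\le CN\|g\|_2^2$. Also $\|P_t*g\|_2\le(1+N/A)\|P_t*D\|_2$ by \eqref{egf}. If $\Pi$ is Poisson with mean $2N\lambda t$, then $\|P_t*D\|_2^2=e^{2\theta t}\E D^{2+\Pi}(0)\le CR^{-d}(Nt)^{-d/2}$. Hence
\[
\eta(t)\le CN^{3-d/2}R^{-d}A^{-2}t^{-d/2}.
\]
For $d\le3$, the geometric mean of the two bounds on $\eta$ is $CA^{d/4-2}t^{-d/4}$, which proves (i). For $d\ge4$ we have $N^{3-d/2}R^{-d}\to0$, and bounded convergence handles the integral. Finally, $\sum_y|y|^2D^m(y)\le Cm/N$, so
\[
N\sum_y|y|^2g(y)^2\le C\sum_{m\le n}\mu^n\|D^n\|_\infty m\le CR^{-d}\sum_n\mu^nn^{2-d/2}\le\frac C{\log N}.
\]
Cauchy--Schwarz completes (ii).
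\end{proof}

We will use Burkholder's inequality \cite[Theorem 21.1]{B}. For a compensated jump martingale $\cM$ started at $0$, it gives
\begin{equation}\label{eburk}
\E\sup_t\cM_t^4\le C\E\la\cM\ra_T^2+C\E\sum_t|\Delta\cM_t|^4.
\end{equation}

\begin{lemma}\label{lmart}
Let $\cM(y)$, $y\in\cL$, be compensated jump martingales started at $0$. Suppose that an event $(x,j,S)$ at time $s$ changes $\cM(y)$ by at most $\sum_{x'\in S\cup\{x\}}f_s(y-x')$, where $f_s\ge0$ is deterministic. Then $\cM^*(y)=\sup_t|\cM_t(y)|$ satisfies
\[
\E\|\cM^*\|_2^2\le CN^2\int_0^T\|f_s\|_2^2\,ds.
\]
If $f_s\le Ch$, then also $\E\|\cM^*\|_4^4\le CN^{-2}\E\|\ell_T\|_2^2+C/N$.
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz to the jump and average over $S$ to get
\[
\la\cM(y)\ra_T\le CN\int_0^T\big((f_s^2+D*f_s^2)*\xi_s\big)(y)\,ds.
\]
Doob's inequality and a sum over $y$ give the first claim.

For the second, \eqref{egf} and Jensen's inequality give $h^2\le CD*h^2$. So $\la\cM(y)\ra_T\le C(h^2*\ell_T)(y)$, and
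\[
\sum_y\la\cM(y)\ra_T^2\le C\|h\|_2^4\|\ell_T\|_2^2\le CN^{-2}\|\ell_T\|_2^2.
\]
By the fourth moment bound in \eqref{eq}, the fourth powers of the jumps, summed over time and $y$, have expectation at most $CN^2\|h\|_4^4\le CN^2\|h\|_\infty^2\|h\|_2^2\le C/N$. Now use \eqref{eburk}.
\end{proof}

\begin{lemma}\label{lap}
There is a random function $Y\ge0$ with $\E\|Y\|_2^2\le CN$ and $\E\|Y\|_4^4\le C/N$ such that, pointwise and for all $t\le T$,
\[
h*\xi_t+\ell_t+D*\rho_t\le C(h*\xi_0+Y).
\]
Moreover, $\E\ell_T\le Ch*\xi_0$ pointwise, and $\E\|\ell_T\|_2^2+\E\|D*\rho_T\|_2^2\le CN$.
\end{lemma}

\begin{proof}
Take $A=1$. By \eqref{edec} and \eqref{egf},
\[
e^{-\alpha t}h*\xi_t+\lambda\int_0^te^{-\alpha s}d\ell_s+\int_0^te^{-\alpha s}h*dK_s=h*\xi_0+\cM_t,\qquad\cM_t=\int_0^te^{-\alpha s}h*dM_s.
\]
All terms on the left are nonnegative. Taking expectations bounds $\E\ell_T$. By \eqref{edec} we also have $D*\rho_t\le2h*\xi_t+\ell_t+|D*M'_t|$. So the pointwise bound holds with $Y=\cM^*+(D*M')^*$.

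Both martingales satisfy the hypothesis of Lemma \ref{lmart} with $f_s=Ch$. This gives $\E\|Y\|_2^2\le CN$. Since $\|h*\xi_0\|_2\le C_0N\|h\|_2\le C\sqrt N$, the $\ell^2$ bounds on $\ell_T$ and $D*\rho_T$ follow. The second part of Lemma \ref{lmart} now bounds $\E\|Y\|_4^4$.
\end{proof}

\section{Refined estimates}

Put $u_t=g*\xi_t$. Its $\ell^2$ norm is much smaller than Lemma \ref{lap} suggests.

\begin{lemma}\label{lu}
$\E\|u_t\|_2^2\le CN\big(\eta(t)+\int_0^t\eta(s)ds\big)$.
\end{lemma}

\begin{proof}
Variation of constants in \eqref{edec}, with the term in $K$ dropped, gives
\[
0\le u_t\le P_t*g*\xi_0+\int_0^tP_{t-s}*g*dM_s.
\]
The first term has squared norm at most $C_0^2N\eta(t)$. Apply Lemma \ref{lmart} to the second, with $f_s=1_{\{s\le t\}}P_{t-s}*g$.
\end{proof}

The next quantity bounds the effect of one infected site on later collisions:
\[
\Psi=\sup_{t\le T}\|g*(\rho_t+u_t)+u_t\|_\infty.
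\]

\begin{lemma}\label{lpsi}
We always have $\E\Psi\le C$. If $d\le3$, or if $d\ge4$ and \eqref{eH} holds, then
\[
\lim_{A\to\infty}\limsup_{N\to\infty}\E\Psi=0.
\]
\end{lemma}

\begin{proof}
By \eqref{egf}, $g*\rho_t\le Cg*D*\rho_t$ and $g*u_t+u_t\le Cg*h*\xi_t$. So Lemma \ref{lap} and H\"older's inequality give
\[
\Psi\le C\|g\|_2\|h*\xi_0\|_2+C\|g\|_{4/3}\|Y\|_4.
\]
Now $\|g\|_{4/3}\le\|g\|_1^{1/2}\|g\|_2^{1/2}\le CA^{-1/2}N^{1/4}$, so the last term has expectation at most $CA^{-1/2}$. The first term is always bounded. It is at most $CA^{d/4-1}$ if $d\le3$, by Lemma \ref{lg}(i) at $t=0$. It tends to $0$ under \eqref{eH}, by Lemma \ref{lH}, whose proof uses only random walk estimates.
\end{proof}

For $d\le3$ we also need to control high frequencies. Put $\Phi^N_t=N^{-2}\hat\ell_t1_\T$. In these dimensions $|\T|=(2\pi)^dN^3$ and $N/V\to0$, and Plancherel's formula reads
\begin{equation}\label{eplan}
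N^{-1}\|\ell_t\|_2^2=(2\pi)^{-d}\int|\Phi^N_t(\omega)|^2d\omega.
\end{equation}

\begin{lemma}\label{lfour}
If $d\le3$ and $r\ge1$, then $\E\sup_t\int_{|\omega|>r}|\Phi_t^N|^2d\omega\le Cr^{d-4}+CN/V$.
\end{lemma}

\begin{proof}
By \eqref{edec},
\[
(1-\hat D)\hat\Lambda_t=(\theta/N)\hat\ell_t+\hat\xi_0-\hat\xi_t-\hat K_t+\hat M_t.
\]
By Lemma \ref{lmass}, the supremum over $t$ of the modulus of the right side has second moment at most $CN^2$, uniformly in $\omega$. Lemma \ref{lrw}(iii) then gives $\E\sup_t|\Phi_t^N(\omega)|^2\le C\hat D(\omega)^2(|\omega|^{-4}+N^{-2})$. Integrate, using $|\hat D|\le1$ and $\int_\T\hat D^2=(2\pi)^dN^3/V$.
\end{proof}

\section{Convergence of the collision term}\label{scol}

For a site $x$, a finite set $S$ and $j\in\{0,1\}$, define the functions
\[
v_{x,j,S}=g*(1_S-j1_{\{x\}}),\qquad J_{x,j,S}=1_Sv_{x,j,S}+\tfrac12v_{x,j,S}^2.
\]
With $S_k$ a uniform $k$-element subset of $\cN$, put
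\[
\kappa=\sum_{j,k}q(j,k)\,\E J_{0,j,S_k}.
\]

\begin{lemma}\label{lconst}
We always have $N\|\kappa\|_1\le C$. If $d\le3$, then $\limsup_NN\|\kappa\|_1\le CA^{d/2-2}$. If $d\ge4$ and $A$ is fixed, then $N\sum_y\kappa(y)\to b_d$ and $N\sum_y|y||\kappa(y)|\to0$.
\end{lemma}

This lemma is proved in the next section. The following identity is the main step.

\begin{lemma}\label{lid}
Let $\phi$ be bounded and put $F_t=\la\rho_tu_t+\frac12u_t^2,\phi\ra$. Then
\begin{equation}\label{eid}
\la K^\rho_t,\phi\ra=F_0-F_t+\alpha\int_0^t\la u_s(\rho_s+u_s),\phi\ra ds+\la\kappa*\Lambda_t,\phi\ra+E_t+G_t,
\end{equation}
where $G$ is a locally square integrable martingale and
\[
|E_t|\le C(\Psi+N^{-1})\|K_t\|_1,\qquad\la G\ra_t\le C(\Psi+N^{-1})^2\|\Lambda_t\|_1.
\]
\end{lemma}

\begin{proof}
Consider an event $(x,j,S)$ with $|S|=k$, and let $S'$ be the set of susceptible sites in $S$. Then $\rho$ jumps by $1_{S'}$ and $u$ jumps by $v=v_{x,j,S'}$. Hence
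\begin{equation}\label{ejump}
\Delta F=\la(\rho+u)v+u1_{S'},\phi\ra+\la J_{x,j,S'},\phi\ra.
\end{equation}
Write $\dot K$ for the time derivative of $K$. Summed against the rates of all events, $1_{S'}$ gives $N\lambda D*\xi-\dot K$. By \eqref{egf}, $v$ gives $\alpha u-N\lambda D*\xi-g*\dot K$. The two terms containing $u\cdot N\lambda D*\xi$ cancel, so the first term of \eqref{ejump} contributes the drift
\[
-\la\dot K^\rho,\phi\ra+\alpha\la u(\rho+u),\phi\ra-\la\dot K,\,g*(\phi(\rho+u))+\phi u\ra.
\]
The last of these is at most $C\Psi\|\dot K\|_1$ in absolute value.

Expand $\la J_{x,j,S},\phi\ra$ as a sum over ordered pairs of sites in $S\cup\{x\}$. Each summand is at most $C(\|g\|_\infty+\|g\|_2^2)\le C/N$ in absolute value. Therefore
\[
|\la J_{x,j,S'},\phi\ra|\le\frac{C(k+1)^2}N,\qquad|\la J_{x,j,S}-J_{x,j,S'},\phi\ra|\le\frac{C(k+1)|S\setminus S'|}N.
\]
The mean of $|S\setminus S'|$ is $k\,(D*(\rho+1_Z))(x)$, and $\|\dot K\|_1=N\lambda\la\xi,D*(\rho+1_Z)\ra$. So the second term of \eqref{ejump} contributes the drift $N\la\kappa*\xi,\phi\ra$, up to an error of at most $CN^{-1}\|\dot K\|_1$.

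This gives \eqref{eid}, with $G$ the compensated sum of the jumps of $F$. The bound on $\la G\ra$ follows from $|\Delta F|\le C(k+1)^2(\Psi+N^{-1})$ and \eqref{eq}.
\end{proof}

Since $g\le CD*g$, we have
\begin{equation}\label{eru}
\la\rho_t,u_t\ra\le C\|D*\rho_T\|_2\|u_t\|_2.
\end{equation}
We will also use Lenglart's inequality,
\begin{equation}\label{elen}
\P(|G_t|>x)\le y/x^2+\P(\la G\ra_t>y),\qquad x,y>0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p1}]
Call a random variable $\Xi=\Xi_{N,A}$ \emph{negligible} if, for every $\eps>0$,
\[
\lim_{A\to\infty}\limsup_{N\to\infty}\P(|\Xi|>\eps N)=0.
\]
The two differences in the proposition do not depend on $A$. So it is enough to show that $N$ times each of them is negligible.

{\it Step 1: terms that are negligible in both cases.}
Lemmas \ref{lmass} and \ref{lpsi}, with \eqref{elen}, show that $E_t$ and $G_t$ are negligible. By Lemmas \ref{lg} and \ref{lu}, so are $\|u_t\|_2^2$ for $t>0$ and $\alpha\int_0^t\|u_s\|_2^2ds$. The same holds for $\|u_0\|_2^2$, by Lemma \ref{lg} if $d\le3$ and by Lemma \ref{lH} if $d\ge4$. Lemma \ref{lap} and \eqref{eru} then show that $F_0$ and $F_t$ are negligible. Up to negligible terms, \eqref{eid} thus reduces to
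\begin{equation}\label{ered}
\la K^\rho_t,\phi\ra=\alpha\int_0^t\la\rho_su_s,\phi\ra ds+\la\kappa*\Lambda_t,\phi\ra.
\end{equation}

{\it Step 2: $d\ge4$.}
For fixed $A$, the first term of \eqref{ered} is $o(N)$ in $L^1$. This follows from \eqref{eru}, Cauchy--Schwarz and Lemmas \ref{lg}, \ref{lap} and \ref{lu}. By Lemma \ref{lconst} and the Lipschitz property, $N\sum_y\kappa(y)\phi(x+y)\to b_d\phi(x)$ uniformly in $x$. Since $\la\Lambda_t,\phi\ra=N^2\int_0^tX^N_s(\phi)ds$, the claim follows.

{\it Step 3: $d\le3$.}
Now the second term of \eqref{ered} is negligible, by Lemma \ref{lconst}. In the first term, substitute $g=\mu D+\mu D*g$. The part containing $\mu D$ equals $\alpha\mu(N\lambda)^{-1}\la K^\rho_t,\phi\ra$, which is negligible. There remains
\[
\alpha\mu\int_0^t\la\phi\rho_s,D*g*\xi_s\ra ds.
\]
By \eqref{edec}, replacing $\rho_s$ here by $\Lambda_s$ costs at most
\[
|\alpha|\,\|D\|_2\sup_s\|g*(\phi(\xi_s+M'_s))\|_2\int_0^t\|\xi_s\|_1ds.
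\]
The supremum has second moment at most $CN$, by Lemmas \ref{lmart} and \ref{lap}. So the cost has expectation at most $CAN(N/V)^{1/2}$ and is negligible.

Let $\nu=(1-\mu)\sum_{n\ge0}\mu^nD^n$. This is a symmetric probability kernel, and $g=(N/A)D*\nu$. With $H=D^2*\nu$, we are left with $(\alpha\mu/A)I$, where
\[
I=\int_0^t\la\phi\Lambda_s,H*d\Lambda_s\ra.
\]
As $|I|\le C\|\ell_t\|_2^2$, the factor $\alpha\mu/A$ may be replaced by $1$.

By the product rule, $\la\phi\Lambda_t,H*\Lambda_t\ra=I+I'$, where $I'=\int_0^t\la\phi\,d\Lambda_s,H*\Lambda_s\ra$. Put $\tilde\nu(y)=(|y|+N^{-1/2})\nu(y)$. Then $\|\tilde\nu\|_1\le CA^{-1/2}$ and $|y|H(y)\le C(D^2*\tilde\nu)(y)$. Since $\phi$ is Lipschitz,
\[
|I-I'|\le C\sum_{x,y}|x-y|H(x-y)\Lambda_t(x)\Lambda_t(y)\le C\la\ell_t,\tilde\nu*\ell_t\ra\le CA^{-1/2}\|\ell_t\|_2^2.
\]
Also $|D*(\phi\Lambda_t)-\phi\ell_t|\le CN^{-1/2}\ell_t$. Therefore $I-\frac12\la\phi\ell_t,\nu*\ell_t\ra$ is negligible.

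Finally, $\hat\nu=A/(A+N(1-\hat D))$, so $0\le1-\hat\nu(\omega)\le1\wedge(C|\omega|^2/A)$. By Plancherel's formula and Lemma \ref{lfour}, for every $r\ge1$,
\[
\limsup_NN^{-1}\E\|\ell_t-\nu*\ell_t\|_2^2\le Cr^4A^{-2}+Cr^{d-4}.
\]
Hence $I-\frac12\la\ell_t^2,\phi\ra$ is negligible, which completes the proof.
\end{proof}

\section{Convergence of the constant}\label{sconst}

\begin{proof}[Proof of Lemma \ref{lconst}]
The definition of $\kappa$ and \eqref{eq} give $|\kappa|\le C(\|g\|_\infty D+g^2+D*g^2)$. With Lemma \ref{lg}, this proves every claim except the limit of $N\sum_y\kappa(y)$.

Put $f=g+\frac12g*g$. Expanding the square,
\[
\sum_yJ_{0,j,S}(y)=\sum_{y,y'\in S}f(y-y')-j\sum_{y\in S}(g+g*g)(y)+\frac j2(g*g)(0).
\]
If $y,y'$ are distinct uniform points of $\cN$, then
\[
\E f(y-y')=\frac{V(D^2*f)(0)-f(0)}{V-1}=(D^2*f)(0)+O\Big(\frac1{NV}\Big).
\]
Let $a_N=\sum_{j,k}k(k-1)q(j,k)$ and $m_N=\sum_kkq(1,k)$. Then
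\[
\sum_y\kappa(y)=\lambda f(0)+a_N(D^2*f)(0)-m_N\big(D*(g+g*g)\big)(0)+\tfrac12(g*g)(0)+O\Big(\frac1{NV}\Big).
\]
Now $g*g=\sum_n(n-1)\mu^nD^n$ and $D(0)=0$. So the main terms equal $\sum_{n\ge2}c_{N,n}\mu^nD^n(0)$, with
\[
c_{N,n}=\lambda\frac{n+1}2+\frac{a_N}{\mu^2}\,\frac{n-1}2\,1_{\{n\ge3\}}-\frac{m_N}\mu(n-1)+\frac{n-1}2.
\]
By \eqref{eq}, $a_N+\lambda+1-2m_N\to\gamma$. Hence, uniformly in $n$,
\[
c_{N,n}=1+\frac\gamma2(n-1)-\frac a21_{\{n=2\}}+n\cdot o(1).
\]
For $d\ge5$ we have $N=R^d$, and Lemma \ref{lrw} with dominated convergence gives the limit \eqref{eb}. For $d=4$ we have $N=R^4/\log N$ and $\sum_n\mu^n/n\sim\log N$. Lemma \ref{lrw} then gives the limit $\frac\gamma2(\frac3{2\pi})^2=b_4$.
\end{proof}

\section{Proofs of Lemmas \ref{lH}--\ref{lloc}}\label{slem}

\begin{proof}[Proof of Lemma \ref{lH}]
With $A=1$,
\begin{equation}\label{een}
\|h*\xi_0\|_2^2=\sum_{x,y\in\xi_0}\sum_{n\ge2}(n-1)\mu^nD^n(x-y).
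\end{equation}
The inner sum is at most $\|h\|_2^2\le C/N$. Assume \eqref{eH}, and split this sum at $n_0$.

If $d\ge5$, keep $n_0$ fixed. The terms with $n>n_0$ add up to at most $Cn_0^{-1/2}/N$. The others vanish unless $\|x-y\|_\infty\le n_0N^{-1/2}$, and by \eqref{eH} there are $o(N^2)$ such pairs.

If $d=4$, take $n_0=N^{1-3\delta}$ with $\delta$ small. The terms with $n>n_0$ add up to at most $(C\delta+o(1))/N$. By Hoeffding's inequality, the others add up to at most $CN^2e^{-cN^\delta}$ when $|x-y|>N^{-\delta}$. By \eqref{eH} there are $o(N^2)$ remaining pairs.

Letting $n_0\to\infty$ or $\delta\to0$ shows that \eqref{een} is $o(N)$.

Conversely, let $\xi'$ be the part of $\xi_0$ in a ball of radius $N^{-\delta}$, with $\delta\le1/2$ as in \eqref{eH}. Let $n\ge N^{1-2\delta}$. By Chebyshev's inequality, half the mass of $D^n*\xi'$ lies in a ball of radius $C\sqrt{n/N}$. This ball contains at most $CR^dn^{d/2}$ sites. Cauchy--Schwarz gives
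\[
\la\xi',D^{2n}*\xi'\ra=\|D^n*\xi'\|_2^2\ge c\|\xi'\|_1^2R^{-d}n^{-d/2}.
\]
Insert this in \eqref{een} and sum over $N^{1-2\delta}\le n\le N$. We get $\|h*\xi_0\|_2^2\ge c_\delta\|\xi'\|_1^2/N$ with $c_\delta>0$. So \eqref{eH} holds if the left side is $o(N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lnec}]
Use \eqref{eid} with $A=1$ and $\phi=1$. For fixed $t>0$, both $F_t$ and the time integral are $o(N)$ in probability. This follows from \eqref{eru} and Lemmas \ref{lg}, \ref{lap} and \ref{lu}, none of which uses \eqref{eH}. Since $F_0\ge\frac12\|h*\xi_0\|_2^2$,
\[
\frac{\|h*\xi_0\|_2^2}{2N}\le C(1+\Psi)K^N_t(1)+C\int_0^tX_s^N(1)ds+\frac{|G_t|}N+o_{\P}(1).
\]
Let $N\to\infty$ and then $t\to0$. Tightness in the Skorohod topology implies that $X^N_t(1)-X^N_0(1)\to0$ in probability in this limit. By \eqref{edecN} and Lemma \ref{lmass}, so does $K^N_t(1)$. As $\E\Psi\le C$, \eqref{elen} shows that $G_t/N\to0$ as well. The left side is deterministic and does not depend on $t$, so it tends to $0$. Apply Lemma \ref{lH}.
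\end{proof}

\begin{proof}[Proof of Lemma \ref{lloc}]
For $s<t$ we have $|\Phi^N_t-\Phi^N_s|\le\int_s^tX^N_{s'}(1)ds'$. So the part of \eqref{eplan} coming from $|\omega|\le r$ is C-tight. The rest is small uniformly in $t$, by Lemma \ref{lfour}. This proves the first claim.

If $X^N\to X$, then $\Phi^N_t$ converges pointwise and boundedly to the Fourier transform $\Phi_t$ of $\int_0^tX_sds$. By Lemma \ref{lfour} and Fatou's lemma, $\Phi_t\in L^2$ and $\Phi^N_t\to\Phi_t$ in $L^2$, in probability. In particular the density $L_t\in L^2$ exists.

Let $L^N_t$ equal $N\ell_t(y)$ on the lattice cell centered at $y$, which has volume $N^{-3}$. The measures $L^N_tdx$ converge weakly to $L_tdx$. By \eqref{eplan}, $\int(L^N_t)^2=N^{-1}\|\ell_t\|_2^2\to\int L_t^2$ in probability. Weak convergence and convergence of norms give $L^N_t\to L_t$ in $L^2$, in probability. The last claim follows.
\end{proof}

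\section{Proof of Lemma \ref{luniq}}\label{suniq}

In $d=3$, if $X_0$ has an atom, the local time is too singular for a direct Girsanov comparison with super-Brownian motion. We compare instead with a process killed at a deterministic rate which has the same singularity.

In this section we work on the canonical space $C([0,T],M_F)$, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. Let $p_t$ be the kernel of $e^{t\cA}$, and put
\[
\Gamma_t=\int_0^{t\vee0}p_s\,ds,\qquad v_t=\Gamma_t*X_0.
\]
Since $\|p_s\|_p\le Cs^{-(d/2)(1-1/p)}$, both $\Gamma_T$ and $v_T$ lie in $L^p$ for $1\le p<3$. As in \cite{LPZ}, define $L_t(x)$ as the upper limit of the averages of $\int_0^tX_sds$ over the cubes of side $1/n$ centered at $x$. This version is predictable and nondecreasing in $t$.

Call a law \emph{admissible} if the occupation measures have densities, and \eqref{eMP} holds, with local martingales, for some continuous, adapted, nondecreasing $M_F$-valued process $K$ with $K_0=0$. Localization and Gronwall's lemma show that the $M(\phi)$ are then square integrable martingales. They extend to an orthogonal martingale measure $M$, and $\E X_t\le p_t*X_0$. Testing against $\Gamma_{t-s}*\phi$ and using the stochastic Fubini theorem gives, almost everywhere,
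\begin{equation}\label{emild}
L_t=v_t+m_t-\int_0^t\Gamma_{t-s}*dK_s,\qquad m_t(x)=\int_0^t\!\!\int\Gamma_{t-s}(x-y)M(ds,dy).
\end{equation}

{\it Step 1: the killing rate.}
By \eqref{emild},
\[
0\le L_{t+\eps}-L_t\le v_{t+\eps}-v_t+m_{t+\eps}-m_t.
\]
For $r\ge-\eps$ we have $\|\Gamma_{r+\eps}-\Gamma_r\|_2^2\le C\eps^2(r\vee\eps)^{-d/2}\le C\eps^{2-d/4}(r\vee\eps)^{-d/4}$. It follows that
\[
\E\|L_{t+\eps}-L_t\|_2^2\le C\eps^{2-d/4}(t\vee\eps)^{-d/4}.
\]
The sum of these bounds over a uniform partition of mesh $\eps$ is at most $C\eps^{1-d/4}$, which tends to $0$. By Fatou's lemma, almost surely the monotone function $t\mapsto L_t(x)$ has no jumps for almost every $x$. Since $X_s(dx)ds=d_sL_s(x)dx$, we conclude that
\[
\frac12\int L_t^2\phi\,dx=\int_0^tX_s(L_s\phi)\,ds.
\]
So a solution of \eqref{eMP}--\eqref{eL} is killed at rate $L_s(x)$.

{\it Step 2: an a priori bound.}
Put $I_t=\int_0^tX_s((L_s-v_s)^2)ds$. We claim that $\P(I_T\ge n)\to0$ as $n\to\infty$, uniformly over admissible laws for which $K_T(dx)\le(L_T+v_T)^2dx$.

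Since $\Gamma_T\in L^2$, we have $\E\|m_t\|_2^2\le C$, and so $\E\|L_T\|_2^2\le C$. The Burkholder--Davis--Gundy inequality then gives
\[
\E\|m_t\|_4^4\le C\E\|\Gamma_T^2*L_T\|_2^2\le C.
\]
As $L_T\le v_T+|m_T|$ and $2<40/17<3$, interpolation gives $\E\|L_T+v_T\|_{40/17}^2\le C$. By Young's inequality,
\[
\Xi:=\|\Gamma_T*K_T\|_4\le\|\Gamma_T\|_{5/2}\|L_T+v_T\|_{40/17}^2.
\]
Thus $\|L_t-v_t\|_4\le\|m_t\|_4+\Xi$, with $\E\Xi\le C$. Writing $dL_s=d(L_s-v_s)+dv_s$ and using Step 1,
\begin{align*}
I_T&=\frac13\int(L_T-v_T)^3dx+\int_0^T\!\!\int(L_s-v_s)^2(p_s*X_0)\,dx\,ds\\
&\le\|L_T-v_T\|_2\|L_T-v_T\|_4^2+C\int_0^Ts^{-d/4}\|L_s-v_s\|_4^2\,ds.
\end{align*}
The claim follows from Markov's inequality.

{\it Step 3: change of measure.}
Let $\P$ solve \eqref{eMP}--\eqref{eL}. By Step 2, $I_T<\infty$ almost surely. So we may define the positive local martingale
\[
\cE_t=\exp\Big(\frac1\gamma\int_0^t\!\!\int(L_s-v_s)\,dM-\frac{I_t}{2\gamma}\Big).
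\]
Let $\tau_n=\inf\{t:I_t\ge n\}\wedge T$ and $\Q_n=\cE_{\tau_n}\P$. By Girsanov's theorem, $\Q_n$ is admissible, with killing rate $v_s$ before $\tau_n$ and $L_s$ afterwards. Step 2 applies to it, so
\[
\E\cE_T\ge\Q_n(I_T<n)\to1.
\]
Hence $\Q=\cE_T\P$ is a probability. It is admissible with killing rate $v_s$. If $M^\Q$ is its martingale measure, then
\[
\frac{d\P}{d\Q}=\exp\Big(-\frac1\gamma\int_0^T\!\!\int(L_s-v_s)\,dM^\Q-\frac{I_T}{2\gamma}\Big).
\]
This functional of the path is determined by $\Q$. It remains to show that $\Q$ is unique.

{\it Step 4: uniqueness of $\Q$.}
The function $v^n_s=\int_{s\wedge(1/n)}^sp_r*X_0\,dr$ is bounded and smooth in $x$. Given $t\le T$ and a nonnegative $\phi\in C_b^\infty$, let $f^n$ solve
\[
\partial_sf^n+\cA f^n=v^n_sf^n+\tfrac\gamma2(f^n)^2\quad\text{on }[0,t],\qquad f^n_t=\phi.
\]
By the maximum principle, $0\le f^n\le C$ and $f^n$ decreases to a limit $f$. By It\^o's formula, $e^{-X_s(f^n_s)}$ is a $\Q$-martingale plus a drift of size at most $CX_s(v_s-v^n_s)$. Moreover,
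\[
\E_\Q\int_0^TX_s(v_s-v^n_s)\,ds\le\int v_Tv_{1/n}\,dx\to0.
\]
Therefore $\E_\Q[e^{-X_t(\phi)}\mid\mathcal F_r]=e^{-X_r(f_r)}$ for $r\le t$. This determines the finite-dimensional distributions of $\Q$. \qed

\section{Proof of Theorem \ref{t2}}

Give each site $x$ an independent \emph{clock}: a Poisson process of marks $(j,S)$ with the rates of the rescaled epidemic. The clock is read from the moment $x$ is infected until its first mark with $j=1$. Draw an arrow from $x$ to every site contacted up to and including that mark, and let $\cC(x)$ be the set reachable from $x$ along arrows. When $Z=\emptyset$, the set of sites ever infected is $\bigcup_{x\in\xi_0}\cC(x)$.

In the percolation example the arrows are independent and have probability $p$. Exploring $\cC(0)$ tests each edge in at most one direction, so $\cC(0)$ has the law of the percolation cluster, as stated in the introduction.

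\subsection{The case $\theta<b_d$}

Let $\xi^0,\rho^0$ be the epidemic started from the origin. We first show that
\begin{equation}\label{eone}
\E\|\xi^0_t\|_1\to e^{(\theta-b_d)t}.
\end{equation}
Start an epidemic from $\lceil N\rceil$ sites. If the single-site epidemics built from the same clocks have disjoint ranges at time $T$, then up to time $T$ the full epidemic is their disjoint union. In any case its size is at most the sum of the sizes of those ranges. So for each $N$ we can put the sites so far apart that \eqref{eH} holds and
\[
\sup_{t\le T}\big|\E X^N_t(1)-\E\|\xi^0_t\|_1\big|\le C/N.
\]
By Lemma \ref{lmass}, the convergence in Proposition \ref{p1} holds in $L^1$. Then \eqref{edecN} gives
\[
\E X^N_t(1)=1+(\theta-b_d)\int_0^t\E X_s^N(1)\,ds+o(1),
\]
with a bounded error term. Gronwall's lemma yields \eqref{eone}. By \eqref{edec}, it follows that $N^{-1}\E\|\rho^0_T\|_1\to\int_0^Te^{(\theta-b_d)t}dt$.

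For a finite set $W$, put $\chi_W=\sup_x\E|\cC(x)\cap W|<\infty$. A site infected after time $T$ is reached from some currently infected site along arrows not yet read. Given the past, the unread parts of the clocks are fresh Poisson processes. Hence
\[
\chi_W\le\E\|\rho^0_T\|_1+\E\|\xi^0_T\|_1\,\chi_W.
\]
For large $N$, \eqref{eone} gives $\E\|\xi_T^0\|_1<1$. Letting $W\uparrow\cL$, we get
\[
\E\|\rho^0_T\|_1\le\E|\cC|\le\frac{\E\|\rho^0_T\|_1}{1-\E\|\xi^0_T\|_1}.
\]
Divide by $N$, and let $N\to\infty$ and then $T\to\infty$. Both bounds tend to $1/(b_d-\theta)$.

\subsection{The case $\theta>b_d$}

Fix $\eps>0$ so small that oriented site percolation on $\Z_+^2$ with density $1-\eps$ has an infinite cluster at the origin with positive probability. Regard $\Z_+^2$ as a subset of $\R^d$, with unit vectors $e_1,e_2$. For $z\in\Z^2_+$, let $B_z$ be the open ball $B(z,1/2)$ and let $Q_z=z+[-L,L]^d$.

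\begin{lemma}\label{lblock}
There are $T,m,C_1>0$, an integer $L\ge2$ and a sequence $\eps_N\to0$ for which the following holds for large $N$. Suppose that $\xi_0\subset B_0$ has $\lceil mN\rceil$ sites, that $Z=Z_1\cup(\cL\setminus Q_0)$, and that
\[
\|h*\xi_0\|_2^2\le\eps_NN,\qquad\|D*1_{Z_1}\|_2^2\le(4L+1)^4C_1N.
\]
Then, with probability at least $1-\eps$:

\noindent(a) $\|D*\rho_T\|_2^2\le C_1N$;\\
(b) $\|h*\xi_T\|_2^2\le\eps_NN$;\\
(c) $\xi_T$ has at least $\lceil mN\rceil$ sites in each of $B_{e_1}$ and $B_{e_2}$.

\noindent Moreover, sets $\xi_0$ with the stated properties exist.
\end{lemma}

\begin{proof}
Take a smooth $\psi\not\equiv0$ with $0\le\psi\le1$ and compact support in $B_0$. Put
\[
\phi^i_t=e^{(T-t)(\cA-b_d)}\psi(\cdot-e_i),\qquad i=1,2.
\]
Since $\theta>b_d$, we can choose $T$ so that $\phi^i_0\ge3$ on $B_0$. The martingales $N^{-1}\int_0^t\la\phi^i_s,dM_s\ra$ have second moments at most $C_Tm$, with $C_T$ independent of $m$. Choose $m$ so that at time $T$ each is at most $m/2$ in absolute value, with probability at least $1-\eps/10$. By Lemma \ref{lmass},
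\[
N^{-1}\E\int_0^T\la\phi^i_s1_{Q_0^c},dK^Z_s\ra\le C_Tm\sup_{s\le T,\,x\notin Q_0}\phi^i_s(x).
\]
Choose $L$ so that each of these two integrals, divided by $N$, is at most $m/2$ with probability at least $1-\eps/10$. Choose $C_1$ by Lemma \ref{lap} so that (a) fails with probability at most $\eps/10$.

By Lemmas \ref{lg}(ii) and \ref{lu}, $\E\|h*\xi_T\|_2^2=o(N)$ uniformly over all $Z$ and all $\xi_0$ of the given size. So (b) holds with probability tending to $1$ if $\eps_N\to0$ slowly enough. Evenly spread sets $\xi_0\subset B_0$ satisfy \eqref{eH}. By Lemma \ref{lH}, we may enlarge $\eps_N$ so that they meet the hypothesis.

It remains to prove (c), and it suffices to do so along an arbitrary sequence of initial states meeting the hypotheses. By Lemma \ref{lap} and \eqref{egf}, collisions with $Z_1$ are rare:
\[
\E\la K^Z_T,1_{Z_1}\ra\le C\la1_{Z_1},h*\xi_0\ra\le C\|D*1_{Z_1}\|_2\|h*\xi_0\|_2=o(N).
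\]
Condition \eqref{eH} holds by Lemma \ref{lH}. Approximating $\phi^i_s$ by step functions of $s$, Proposition \ref{p1} gives
\[
N^{-1}\int_0^T\la\phi^i_s,dK^\rho_s\ra-b_d\int_0^TX^N_s(\phi^i_s)\,ds\to0\quad\text{in probability}.
\]
Since $\partial_s\phi^i_s+\cA_N\phi^i_s\to b_d\phi^i_s$ uniformly, the drift and the collision term cancel in the time-dependent form of \eqref{edecN}. Thus, with probability at least $1-4\eps/10$, for both values of $i$,
\[
X_T^N(B_{e_i})\ge X^N_T(\phi^i_T)\ge3m-\frac m2-\frac m2-o_\P(1).
\]
This proves (c) and the lemma.
\end{proof}

We now run one stage for each $z\in\Z_+^2$ that has been given a seed set $I_z\subset B_z$. The stages are run one at a time, in order of increasing $z_1+z_2$. Initially only the origin has a seed set, chosen as in Lemma \ref{lblock}.

In stage $z$, run the epidemic from $I_z$ for time $T$. Treat as recovered all sites outside $Q_z$, and all sites outside $I_z$ that were infected in earlier stages. Only the clocks of sites infected in the current stage run; a seed resumes its clock where it was paused. If an event would violate (a), discard it and stop the stage, which then fails. Otherwise the stage succeeds if (b) and the translate of (c) hold. After a success, give each of $z+e_1,z+e_2$ that has no seed set one consisting of $\lceil mN\rceil$ currently infected sites in its ball.

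Each seed set satisfies $\|h*1_{I_z}\|_2^2\le\eps_NN$ by (b). The sites infected in any one stage satisfy (a), and at most $(4L+1)^2$ earlier stages meet $Q_z$. By the triangle inequality, the set $Z_1$ of previously infected non-seed sites in $Q_z$ satisfies the hypothesis of Lemma \ref{lblock}. The clocks used in stage $z$ are fresh given the past, because the balls $B_z$ are disjoint and a stopped stage passes on no seeds.

Hence each stage succeeds with conditional probability at least $1-\eps$. By the usual sequential coupling (as in \cite{GM}), the successful stages dominate the cluster of the origin in oriented site percolation with density $1-\eps$. So with positive probability infinitely many stages succeed.

Every site infected in any stage belongs to $\bigcup_{x\in I_0}\cC(x)$. Since $I_0$ is finite, translation invariance gives $\P(|\cC(0)|=\infty)>0$. This completes the proof of Theorem \ref{t2}. \qed

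\appendix
\section{Proofs of Lemmas \ref{lmass} and \ref{lrw}}

\begin{proof}[Proof of Lemma \ref{lmass}]
The number of infected sites is dominated by a branching process with finite offspring moments, which justifies the calculations below. An event $(x,j,S)$ with susceptible part $S'$ changes $M^N(\phi)$ by
\[
N^{-1}\Big(\sum_{y\in S'}\phi(y)-j\phi(x)\Big).
\]
Events of type $(j,k)$ occur at total rate $N^2q(j,k)X^N_t(1)$. So \eqref{eq} gives the bound on $d\la M^N(\phi)\ra$. For $\phi=1$, \eqref{edecN} reads
\[
X_t^N(1)+N^{-1}\|K_t\|_1=X^N_0(1)+\theta\int_0^tX^N_s(1)\,ds+M^N_t(1).
\]
Expectations and Gronwall's lemma give the first moment bounds. Doob's inequality and Gronwall's lemma give the second moment bounds.

The expected sum of the fourth powers of the jumps of $M^N(\phi)$ is at most $CN^{-2}$. This controls the largest jump and, by \eqref{eburk}, the fourth moment.

In $\la M^N(\phi)\ra_t$, replacing $S'$ by $S$ costs at most $CN^{-2}\|K_t\|_1$. If $\phi$ is Lipschitz, replacing each $\phi(y)$ by $\phi(x)$ then costs at most $CN^{-1/2}\int_0^tX^N_s(1)ds$. What remains is $\sum_{j,k}(k-j)^2q(j,k)\int_0^tX^N_s(\phi^2)ds$.
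\end{proof}

\begin{proof}[Proof of Lemma \ref{lrw}]
For $\omega\in[-\pi R,\pi R]^d$, put
\[
\varphi(\omega)=\hat D(\sqrt N\omega)=\frac1V\Big(\prod_{i=1}^d\frac{\sin((2\lfloor R\rfloor+1)\omega_i/(2R))}{\sin(\omega_i/(2R))}-1\Big).
\]
Then $|\varphi(\omega)|\le C/(1+|\omega|)$, and $\varphi(\omega)\to\prod_i(\sin\omega_i)/\omega_i$ locally uniformly. Near the origin, $\varphi(\omega)=1-(\frac16+o(1))|\omega|^2+O(|\omega|^4)$. Together these give $|\varphi(\omega)|\le e^{-c(|\omega|^2\wedge1)}$ for large $R$, and (iii) follows.

By Fourier inversion,
\[
R^d\|D^n\|_\infty\le(2\pi)^{-d}\int|\varphi|^n,\qquad R^dD^n(0)=(2\pi)^{-d}\int\varphi^n.
\]
Since $(2\pi)^{-d}\int\varphi^2=R^d/V\le C$, the region $|\omega|\ge1$ contributes at most $Ce^{-cn}$ for $n\ge2$. The region $|\omega|<1$ contributes at most $Cn^{-d/2}$. This proves the first bound in (i), the case $n=1$ being trivial. Substituting $\omega/\sqrt n$ for $\omega$ and using dominated convergence gives the joint limit in (ii).

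For fixed $n\ge2$, $R^dD^n(0)$ is $R^d/V$ times the probability that the walk lies in $\cN$ after $n-1$ steps. It tends to $w_n$ by weak convergence of the steps.

Finally, two neighboring sites have at least $(\lfloor R\rfloor+1)^d-2\ge cV$ common neighbors. Hence $D\le CD^2$.
\end{proof}

\end{document}
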